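\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\zb}{\bar z}
\newcommand{\wb}{\bar w}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\title{The Full Celestial Current Algebra\\ of Low's Subleading Soft Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low's subleading soft photon theorem is the Ward identity of a celestial current whose charges are known not to close. Here we determine the algebra they generate, at tree level, for both photon helicities and for charged particles of any mass and spin. For every $n\geq2$, the commutators of $n$ modes span exactly the momentum-dependent Lorentz transformations of degree $-n$ that preserve the invariant measure and are polynomial in light-front variables. For a massive particle, two soft photons already give a dense set of volume-preserving vector fields on the mass shell. The commutators form infinitely many new local celestial currents. Their Ward identities involve the $n$th power of the electric charge and lower the dimension of a massless operator by $n$. The algebra contains every Ward identity that can be assembled from Low's currents and acts on one hard particle at a time.
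\end{abstract}

\section{Introduction}

A soft theorem defines a current on the celestial sphere, and with it a set of charges that act on the hard particles. For the leading soft photon theorem these charges act by phases. They commute, and the resulting $U(1)$ Kac-Moody symmetry is well understood \cite{He,Lectures}.

The next term in the soft expansion, due to Low \cite{Low,BK}, acts by a differential operator. Lysov, Pasterski and Strominger \cite{LPS} wrote it as a symmetry of massless QED. They remarked that its generators fail to commute and so produce further symmetries, which they did not identify. Himwich and Strominger \cite{HS} found the corresponding celestial current and derived its Ward identity for massless scalars. One insertion of this current lowers the weights of a charged operator by $(\frac12,\frac12)$.

Single insertions are also understood for massive charges \cite{Hirai}, for non-minimal couplings \cite{EJN,LM} and, in the form of logarithmic currents, at loop level \cite{BMS,CKP,Li}. Low's current belongs to a tower of soft currents whose single-helicity algebra is known and is abelian for photons \cite{GHPS,Strominger,HPS}. The gravitational tower has been extended to massive matter \cite{HP}. Closest to our work are the studies of consecutive soft limits \cite{Lipstein,Klose,MN,DFH}, from which we take the definition of a commutator as the difference of two orders of limits. In QED, \cite{Lipstein,DFH} computed in this way the commutator of a leading and a subleading soft photon. Mixed-helicity brackets and double soft limits were recently revisited in \cite{PS,Narayanan}. To our knowledge, the algebra generated by Low's currents has not been determined for any kind of charged matter.

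In this paper we determine it for all masses and spins at once. Each mode of Low's current acts on a hard particle as a momentum-dependent Lorentz transformation that preserves the measure $d^3p/p^0$. Commutators inherit this property. We show that, apart from homogeneity and polynomiality, they obey no other constraint. The precise statement is formula \eqref{main}.

It follows that the current of \cite{HS} is the first member of an infinite family. The $n$th member is a nested commutator of $n$ soft photons at one point of the sphere. It obeys Low's theorem with $Q/(p\cdot q)$ replaced by its $n$th power, and on massless operators it gives the Ward identity \eqref{celestial}, which reduces to that of \cite{HS} at $n=1$. The remaining families of currents are listed in \eqref{families}.

We work at tree level and assume Low's theorem in its minimal form \eqref{low}. This holds in scalar and spinor QED. It excludes gravity, anomalous magnetic moments and the other three-point couplings classified in \cite{EJN}. Soft photons are kept away from the directions of massless charged particles, so no collinear contact terms arise.

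Section 2 fixes notation and derives the Ward identity for any number of currents. Section 3 computes the algebra. Section 4 gives the new currents and their Ward identities and shows that the list is complete. Appendix A collects some commutators, and Appendix B checks the two-photon commutator against Feynman diagrams.

\section{Ordered Soft Limits}

We use mostly plus signature and take all momenta and charges to be outgoing. A soft photon has momentum $\omega q$, and a hard particle of mass $m\geq0$ and charge $eQ$ has momentum $p$, where
\begin{equation}
\begin{aligned}
q(w,\wb)&=\big(1+w\wb,\;w+\wb,\;-i(w-\wb),\;1-w\wb\big),\\
p&=E\,\big[q(z,\zb)+\rho\,(1,0,0,-1)\big],\qquad \rho=\frac{m^2}{4E^2}.
\end{aligned}
\end{equation}
The light-front energy $E$ is negative for an incoming particle. For every mass the invariant measure is proportional to $|E|\,dE\,d^2z$, and
\begin{equation}
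d(w,\wb)\equiv-\tfrac12\,p\cdot q=E\,\big[(w-z)(\wb-\zb)+\rho\big].
\end{equation}
The Lorentz generators $L_a,\bar L_a$, $a=0,\pm1$, include spin and obey $[L_a,L_b]=(b-a)L_{a+b}$. Their orbital parts, with derivatives taken at fixed $m$, are
\begin{equation}\label{orbital}
L_{-1}\to\partial_z,\qquad L_0\to z\partial_z-\tfrac12E\partial_E,\qquad L_1\to z^2\partial_z-zE\partial_E-\rho\,\partial_{\zb}.
\end{equation}
Every formula below has a partner in which barred and unbarred symbols are exchanged. We write $X(f)=[X,f]$ for the action of $X$ on a function of $p$.

Let $A$ denote a tree amplitude, including its momentum-conserving delta function. Low's theorem \cite{Low,BK,Broedel,Bern} states that
\begin{equation}\label{low}
\lim_{\omega\to0}(1+\omega\partial_\omega)\,A(\omega q,\varepsilon;p_1,p_2,\ldots)
=-ie\sum_kQ_k\,\frac{q_\mu\varepsilon_\nu J_k^{\mu\nu}}{p_k\cdot q}\,A(p_1,p_2,\ldots),
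\end{equation}
where $J_k^{\mu\nu}$ is the total angular momentum of leg $k$. For $\varepsilon\propto\partial_{\wb}q$, the numerator generates $\delta p\propto q\,(p\cdot\partial_{\wb}q)-(p\cdot q)\,\partial_{\wb}q$. On null momenta this is $(\delta z,\delta\zb,\delta E)\propto\big((w-z)^2,0,(w-z)E\big)$. The numerator is therefore a constant multiple of
\begin{equation}
\ell(w)=L_1-2wL_0+w^2L_{-1}.
\end{equation}
We denote the insertion of this soft photon by $\cJ(w,\wb)$, that of the opposite helicity by $\bar\cJ$, and absorb all constants into their normalization. Writing amplitudes as correlators, \eqref{low} reads
\begin{equation}\label{single}
\langle\cJ(w,\wb)\,\cO_1\cO_2\cdots\rangle=\sum_kQ_k\,S_k(w,\wb)\,\langle\cO_1\cO_2\cdots\rangle,\qquad S=\frac1{d(w,\wb)}\,\ell(w).
\end{equation}
Functions of $p$ always stand to the left of Lorentz generators.

We say that $X(w,\wb)$ has weights $(h,\bar h)$ if
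\begin{equation}\label{cov}
[L_a,X]=-\big(w^{a+1}\partial_w+h(a+1)w^a\big)X,
\end{equation}
and likewise for $\bar L_a$. By direct computation $d$ has weights $(-\frac12,-\frac12)$ and $\ell$ has weights $(-1,0)$, so $S$ has weights $(-\frac12,\frac12)$. Since $d$ is linear in $w$, \eqref{cov} also gives
\begin{equation}\label{ld}
\big[\ell(w'),\,d(w,\wb)\big]=(w-w')\,d(w',\wb).
\end{equation}

A correlator with several currents is defined by taking the soft limits one after another, from left to right, at fixed generic directions. When the first photon becomes soft the others are neutral hard particles, and they do not appear in the sum \eqref{single}. That sum is a differential operator in the charged momenta. It commutes with the next limit, because at generic kinematics the remaining amplitude is a delta function times a rational function with at most a simple pole in the next soft energy. By induction,
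\begin{equation}\label{multi}
\langle\cJ(1)\cdots\cJ(n)\,\cO_1\cO_2\cdots\rangle=\Big(\sum_kQ_kS_k(1)\Big)\cdots\Big(\sum_kQ_kS_k(n)\Big)\langle\cO_1\cO_2\cdots\rangle ,
\end{equation}
where any $\cJ$ and its $S$ may be replaced by $\bar\cJ$ and $\bar S$. The right side is rational in the photon positions and is singular only where some $d_k(w_i,\wb_i)$ vanishes. We may therefore treat $w_i$ and $\wb_i$ as independent, differentiate in them, and bring photons to the same point.

Operators on different legs commute. A nested commutator of $n$ currents thus acts on one leg at a time:
\begin{equation}\label{nested}
\big\langle[\cJ(1),[\ldots,\cJ(n)]]\,\cO_1\cO_2\cdots\big\rangle=\sum_kQ_k^n\,[S_k(1),[\ldots,S_k(n)]]\,\langle\cO_1\cO_2\cdots\rangle .
\end{equation}
This bracket measures the dependence on the order of soft limits. It is nonzero even though the photon-photon OPE is regular. It remains to find the span of the one-leg operators in \eqref{nested}.

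\section{Soft Commutators as Volume-Preserving Transformations}

It is convenient to expand one-leg operators in the frame
\begin{equation}
N=L_{-1},\qquad D=L_0-zL_{-1},\qquad K=L_1-2zL_0+z^2L_{-1}
\end{equation}
and its barred partner. Both $N$ and $\bar N$ commute with all six frame elements. By \eqref{orbital}, the only nonzero actions of $N,D,K$ on $z,\zb,E,\rho$ are
\begin{equation}\label{frame}
N(z)=1,\qquad D(E)=-\tfrac12E,\qquad D(\rho)=\rho,\qquad K(\zb)=-\rho .
\end{equation}
Let $\cA_n$ be the space of operators
\begin{equation}
X=E^{-n}\big(f_1N+f_2D+f_3K+f_4\bar N+f_5\bar D+f_6\bar K\big),\qquad f_i\in\mathbb{C}[z,\zb,\rho].
\end{equation}
These are momentum-dependent Lorentz transformations of degree $-n$ in $p$, and $[\cA_n,\cA_{n'}]\subset\cA_{n+n'}$. We call $n$ the level. Regarding $\rho$ as an independent variable treats all masses together. An element of $\cA_n$ that acts trivially on a massive spin-$\frac12$ particle is zero: its orbital part vanishes, so it lies in the little algebra at each $p$, which acts faithfully.

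Let $\dv X$ be the divergence of the orbital part of $X$ in the invariant measure. The $L_a$ are divergence free, so $\dv N=\dv K=0$ and $\dv D=-1$. For $f=E^{-n}\rho^jg(z,\zb)$ we then have
\begin{equation}\label{div}
\dv(fN)=\partial_zf,\qquad\dv(fD)=\big(\tfrac n2+j-1\big)f,\qquad\dv(fK)=-\rho\,\partial_{\zb}f .
\end{equation}
We define
\begin{equation}
\cS_n=\{X\in\cA_n:\ \dv X=0\}.
\end{equation}
Since $\dv[X,Y]=X(\dv Y)-Y(\dv X)$, these spaces obey $[\cS_n,\cS_{n'}]\subset\cS_{n+n'}$.

The modes of $S$ are the coefficients of $w^{1-a}\wb^{-1-b}$, $a,b\geq0$, in its expansion about infinity,
\begin{equation}
S=\frac1E\sum_{j\geq0}(-\rho)^j\,\frac{(w-z)^2N-2(w-z)D+K}{(w-z)^{j+1}(\wb-\zb)^{j+1}} .
\end{equation}
We extract them with $\oint\frac{dw}{2\pi i}\oint\frac{d\wb}{2\pi i}$ over large circles. The test functions $w^{-2}\epsilon(\wb)$, $-w^{-1}\epsilon(\wb)$ and $e^{sw+t\wb}$, with $\epsilon$ a polynomial, cover all modes and give respectively
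\begin{equation}\label{modes}
\begin{aligned}
P[\epsilon]&=E^{-1}\epsilon(\zb)\,N,\\
R[\epsilon]&=E^{-1}\big[\epsilon(\zb)(zN+2D)+\rho\,\epsilon'(\zb)N\big],\\
W(s,t)&=E^{-1}e^{sz+t\zb}\big[\rho^2t^2B_2\,N+2\rho t\,B_1D+B_0K\big],\qquad B_r=\sum_{j\geq0}\frac{(-\rho st)^j}{j!\,(j+r)!}.
\end{aligned}
\end{equation}
All exponentials are formal power series in their parameters. On massless scalars the $P[\epsilon]$ are the contour charges of \cite{HS}, for a contour enclosing every operator.

Let $\cL_1$ be the span of the modes of $S$ and $\bar S$, and let $\cL_{n+1}=[\cL_1,\cL_n]$. By \eqref{nested}, the algebra generated by Low's currents is $\cL=\bigoplus_{n\geq1}\cL_n$, where $X\in\cL_n$ acts as $\sum_kQ_k^nX_k$. By \eqref{cov}, each $\cL_n$ is invariant under $\ad L_a$ and $\ad\bar L_a$. By \eqref{ld} at $w'=w$, we have $\dv S=0$. Hence
\begin{equation}\label{incl}
\cL_n\subset\cS_n .
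\end{equation}
We now show, in three steps, that this is an equality for $n\geq2$. The model for such a statement is Anders\'en's theorem that shears generate the divergence-free polynomial vector fields on $\mathbb{C}^n$ \cite{Andersen}. The use of opposite exponentials in the first step is borrowed from Calder\'on's argument for products of harmonic functions \cite{Calderon}.

\emph{First}, we produce elements of $\cL_2$ with coefficients independent of $z$ and $\zb$. We need three commutators, of which the last two are derived in Appendix A:
\begin{align}
\big[\bar P[\epsilon_1],P[\epsilon_2]\big]&=E^{-2}\big(\partial_{\zb}\psi\,N-\partial_z\psi\,\bar N\big),\qquad\psi=\epsilon_1(z)\epsilon_2(\zb),\label{PP}\\
\big[P[e^{-t\zb}],W(s,t)\big]&=E^{-2}e^{sz}\big[-2\rho t\,B_0N+2\rho st\,B_1D+sB_0K\big],\label{same}\\
\big[\bar P[e^{-sz}],W(s,t)\big]&=t\,E^{-2}e^{t\zb}\big[\rho^2t^2B_2N+2\rho t\,B_1D+B_0(K-\rho\bar N)\big].\label{opp}
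\end{align}
Every coefficient of a monomial in $s,t$ is a finite sum of commutators of modes, and so lies in $\cL_2$.

Taking $\psi=\zb$ in \eqref{PP} gives $E^{-2}N$. Then $[L_1,E^{-2}N]=-2E^{-2}D$ gives $E^{-2}D$. In \eqref{same}, only the $N$ term contains more powers of $t$ than of $s$, and the coefficient of $s^jt^{j+1}$ is a nonzero multiple of $E^{-2}\rho^{j+1}N$. In \eqref{opp}, the coefficients of $s^jt^{j+1}$ and $s^jt^{j+2}$ are nonzero multiples of
\begin{equation}
U_j=E^{-2}\rho^j(K-\rho\bar N),\qquad Z_j=(j+1)\,\zb\,U_j+2E^{-2}\rho^{j+1}D .
\end{equation}
Adding $E^{-2}\rho^{j+1}\bar N$, which comes from the barred partner of \eqref{same}, to $U_j$ gives $E^{-2}\rho^jK$. The commutators \eqref{L1} give
\begin{equation}
[\bar L_1,U_j]=2(j+1)\,\zb\,U_j+2E^{-2}\rho^{j+1}(D+\bar D),
\end{equation}
so that $Z_j-\frac12[\bar L_1,U_j]=E^{-2}\rho^{j+1}(D-\bar D)$. Thus, for all $j\geq0$, $\cL_2$ contains
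\begin{equation}\label{seeds}
E^{-2}\rho^{j+1}N,\qquad E^{-2}\rho^jK,\qquad E^{-2}\rho^{j+1}(D-\bar D),\qquad E^{-2}D
\end{equation}
and their barred partners. Their eigenvalues $(h,\bar h)$ under $\ad L_0$ and $\ad\bar L_0$ are $(j+1,j+2)$, $(j+2,j+1)$, $(j+2,j+2)$ and $(1,1)$. All of these are positive.

\emph{Second}, we restore the dependence on $z$ and $\zb$. Let $\cS_2'$ be the subspace of $\cS_2$ in which the coefficients of $N$ and $\bar N$ vanish at $\rho=0$. By \eqref{div}, its elements with coefficients independent of $z,\zb$ are spanned by \eqref{seeds} and their partners. By \eqref{L1}, $\cS_2'$ is invariant under $\ad L_1$ and $\ad\bar L_1$. These maps raise the total degree in $z,\zb$ by at most one, and for $X$ in \eqref{seeds}
\begin{equation}\label{raise}
[L_1,z^a\zb^bX]=(a+2h)\,z^{a+1}\zb^bX+\text{terms of lower degree}.
\end{equation}
Since $h,\bar h>0$, repeated use of \eqref{raise} and its partner shows that $\cL_2\cap\cS_2'$ contains an element with top-degree part $z^a\zb^bX$, for all $a,b\geq0$.

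Now let $Y\in\cS_2'$ have degree $r$ and top-degree part $\sum_{a+b=r}z^a\zb^bX_{ab}$. By \eqref{div}, the degree-$r$ part of $\dv Y$ is $\sum z^a\zb^b\dv X_{ab}$. Each $X_{ab}$ is therefore divergence free, and so is a combination of \eqref{seeds} and their partners. Subtracting an element of $\cL_2\cap\cS_2'$ lowers the degree of $Y$. By induction on $r$, we find $\cS_2'\subset\cL_2$.

For a general $Y\in\cS_2$, let $E^{-2}f$ and $E^{-2}g$ be the coefficients of $N$ and $\bar N$ at $\rho=0$. By \eqref{div}, the condition $\dv Y=0$ at $\rho=0$ is $\partial_zf+\partial_{\zb}g=0$. Hence $f=\partial_{\zb}\psi$ and $g=-\partial_z\psi$ for a polynomial $\psi$. Subtracting a sum of the commutators \eqref{PP} brings $Y$ into $\cS_2'$. This proves $\cL_2=\cS_2$.

\emph{Third}, we raise the level using the single mode $P[1]=E^{-1}N$. For $X\in\cA_n$,
\begin{equation}\label{step}
[E^{-1}N,X]=E^{-1}\partial_zX-\tfrac12E^{-1}\big(X^D+X^{\bar D}\big)N,
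\end{equation}
where $\partial_z$ acts on the coefficients of $X$, and $X^D,X^{\bar D}$ are the coefficients of $D,\bar D$. Given $Y\in\cS_{n+1}$, we solve $[E^{-1}N,X]=Y$ by integrating in $z$, first for the five coefficients other than that of $N$ and then for that of $N$. Taking the divergence gives $\partial_z\dv X=0$. We can therefore write $\dv X=E^{-n}\partial_{\zb}g(\zb,\rho)$ with $g$ a polynomial. The operator $E^{-n}g\bar N$ has this same divergence, and it commutes with $E^{-1}N$ by \eqref{step}. Subtracting it from $X$ gives a solution in $\cS_n$. Hence $\cS_{n+1}=[P[1],\cS_n]$, and by induction
\begin{equation}\label{main}
\boxed{\ \cL_n=\cS_n\quad\text{for all }n\geq2 .\ }
\end{equation}
Together with the modes \eqref{modes}, this is the full algebra generated by Low's currents.

On scalars, \eqref{main} says that level $n\geq2$ consists of all divergence-free vector fields
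\begin{equation}\label{fields}
E^{-n}\big(f_1\partial_z+f_2\partial_{\zb}+f_3E\partial_E\big),\qquad f_i\in\mathbb{C}[z,\zb,\rho].
\end{equation}
For $m>0$ the mass shell is hyperbolic space, with global coordinates $z$ and $\rho>0$. Any smooth divergence-free field $V$ on it satisfies $\iota_V\mathrm{vol}=\mathrm{d}\alpha$ for some $\alpha=\alpha_1\mathrm{d}z+\alpha_2\mathrm{d}\zb+\alpha_3\mathrm{d}E/E$. On a compact set we can approximate the $\alpha_i$, with any finite number of derivatives, by polynomials in $z,\zb,\rho$. The corresponding vector fields have the form \eqref{fields} with $n=2$. So commutators of just two soft photons are dense in the volume-preserving vector fields of the mass shell. An anomalous magnetic moment adds only a matrix-valued function of $p$ to $S$, so it leaves these statements about orbital parts unchanged.

The result also identifies the further symmetries anticipated in \cite{LPS}. For a polynomial $Y(z,\zb)$, define
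\begin{equation}
X_n[Y]=E^{-n}\big[(2-n)\,Y N+2\,\partial_zY\,D\big],
\end{equation}
which lies in $\cS_n$ by \eqref{div}. On massless scalars the $X_1[Y]$ are the hard charges of \cite{LPS}, written in the flat frame on the sphere. There $\rho=K=0$, so $W$ vanishes and the $X_1[Y]$ include the remaining modes \eqref{modes}. Thus these hard charges and their partners generate exactly the fields \eqref{fields} with $\rho=0$ at every level $n\geq2$.

\section{Celestial Current Ward Identities}

The algebra can be expressed through local currents, and one family of them has a closed form. By \eqref{ld}, $\ell(w)$ commutes with $d(w,\wb')$, while $[\bar\ell(\wb'),d(w,\wb)]=(\wb-\wb')\,d(w,\wb')$. Since $\ell$ and $\bar\ell$ commute,
\begin{equation}
\Big[\bar S(w,\wb'),\ \frac{\ell(w)}{d(w,\wb)^n}\Big]=n\,(\wb'-\wb)\,\frac{\ell(w)}{d(w,\wb)^{n+1}} .
\end{equation}
Differentiating in $\wb'$ gives a recursion in $n$. We therefore define, with all photons at the same point,
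\begin{equation}
\cJ_1=\cJ,\qquad\cJ_{n+1}=\frac1n\,\big[\partial_{\wb}\bar\cJ,\ \cJ_n\big].
\end{equation}
By \eqref{nested}, for hard particles of any mass and spin,
\begin{equation}\label{tower}
\langle\cJ_n(w,\wb)\,\cO_1\cO_2\cdots\rangle=\sum_k\frac{Q_k^n}{d_k^{\,n}}\,\ell_k(w)\,\langle\cO_1\cO_2\cdots\rangle .
\end{equation}
The operator on the right is proportional to $\sum_kQ_k^n\,q_\mu\varepsilon_\nu J_k^{\mu\nu}/(p_k\cdot q)^n$, and it has weights $(\frac n2-1,\frac n2)$.

For massless particles of helicity $\sigma$ we pass to the conformal basis
\begin{equation}
\cO_{(h,\bar h)}(z,\zb)=\int_0^\infty d|E|\,|E|^{\Delta-1}\,\cO_E(z,\zb),\qquad(h,\bar h)=\tfrac12(\Delta+\sigma,\Delta-\sigma).
\end{equation}
On such particles $N=\partial_z$, $D=\frac12(\sigma-E\partial_E)$ and $K=0$. With $\eta_k$ the sign of $E_k$, \eqref{tower} becomes
\begin{equation}\label{celestial}
\begin{aligned}
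\langle\cJ_n(w,\wb)\,&\cO_{(h_1,\bar h_1)}\cO_{(h_2,\bar h_2)}\cdots\rangle\\
&=\sum_k(\eta_kQ_k)^n\,\frac{(w-z_k)\partial_{z_k}-(2h_k-n)}{(w-z_k)^{n-1}(\wb-\zb_k)^n}\,\big\langle\cdots\cO_{(h_k-\frac n2,\bar h_k-\frac n2)}\cdots\big\rangle .
\end{aligned}
\end{equation}
For $n=1$, applying $\partial_w\partial_{\wb}$ leaves the kernel $-\partial_{z_k}/(\wb-\zb_k)^2$. This is the Ward identity of \cite{HS}, up to normalization and the choice of frame on the sphere. Each further value of $n$ shifts the weights by a different amount, so these currents are independent.

To obtain the remaining currents we form two covariant combinations of $d$ and $\ell$. With primes denoting $\partial_w$ and $u=w-z$, they are the transvectants
\begin{equation}
\begin{aligned}
\Lambda&=\tfrac12d\,\ell'-d'\ell&&=E\,\big[\rho u\,N+(u\bar u-\rho)D-\bar uK\big],\\
\Gamma&=d'^2\ell-d\,d'\ell'+\tfrac12d^2\ell''&&=E^2\big[\rho^2N+2\rho\bar u\,D+\bar u^2K\big],
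\end{aligned}
\end{equation}
of weights $(-\frac12,-\frac12)$ and $(0,-1)$. For $n\geq2$ and $j\geq0$, consider the one-leg operators
\begin{equation}\label{families}
\Big(\frac{m^2}4\Big)^j\frac{\ell}{d^{\,n+2j}},\qquad
\Big(\frac{m^2}4\Big)^j\frac{\Gamma}{d^{\,n+2j+2}},\qquad
\Big(\frac{m^2}4\Big)^j\frac{\Lambda-\bar\Lambda}{d^{\,n+2j+1}} .
\end{equation}
They have dimension $n+2j-1$, $n+2j+1$ and $n+2j$, and spin $-1$, $+1$ and $0$. Their leading coefficients at $w=\wb=\infty$ are $E^{-n}\rho^j$ times $N$, $K$ and $D-\bar D$. These lie in $\cS_n$, so by \eqref{main} each is a finite sum of commutators of $n$ modes. The modes are derivatives of $S$ and $\bar S$ at infinity, and a Lorentz transformation moves infinity to any point $w$.

For each operator $X$ in \eqref{families}, there is therefore a local current whose insertion equals $\sum_kQ_k^nX_k$. It is a finite sum of nested commutators of $n$ factors, each a derivative of $\cJ$ or $\bar\cJ$ at $w$. For massless particles the only nonzero cases are \eqref{celestial} and the spin-zero current with $j=0$. The latter obeys \eqref{celestial} with the fraction replaced by $(h_k-\bar h_k)/|w-z_k|^{2n}$, and so measures helicity.

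For $n\geq3$, the modes of \eqref{families} and their barred partners span $\cS_n$. Indeed, by \eqref{div} their leading coefficients span the elements of $\cS_n$ that are independent of $z,\zb$. All of them have $h,\bar h>0$, so the induction following \eqref{raise} applies to the whole of $\cS_n$. For $n=2$, the same induction shows that the modes span $\cS_2$ together with \eqref{PP}.

We can now show that no Ward identity of this type has been missed. Take any noncommutative polynomial in the modes of $\cJ$ and $\bar\cJ$. By \eqref{multi}, it acts through an element of the enveloping algebra of $\cL$. Suppose that this operator is a sum of one-leg terms for every number of legs and all charges, masses and spins. Use the Poincar\'e-Birkhoff-Witt theorem to write it as a sum of symmetrized products of elements of $\cL$, and let $r$ be the greatest length that occurs. Act on $r$ legs and keep only the terms containing a positive power of each of $Q_1,\ldots,Q_r$. Only products of length $r$ contribute, and they give a nonzero symmetric tensor in $\cL^{\otimes r}$ with one factor on each leg. This tensor acts nontrivially, because $\cL$ acts faithfully on massive spin-$\frac12$ particles when the charge is variable. A sum of one-leg terms has no such part if $r\geq2$. Hence $r\leq1$, and up to a constant the operator belongs to $\cL$.

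Finally, the leading soft photon current is easily included, extending the commutator found in \cite{Lipstein,DFH} to all levels. It acts on each leg by multiplication by $Q\,\partial_w\log d$ or its barred partner, and \eqref{multi} holds for it by the same argument. The test functions $\epsilon(w)/\wb$ and $e^{sw+t\wb}$ give the modes $\epsilon(z)$ and $-\rho sB_1e^{sz+t\zb}$. Their commutators with Low's modes include
\begin{equation}
\big[P[\epsilon_2],\epsilon_1(z)\big]=E^{-1}\epsilon_1'(z)\epsilon_2(\zb),\qquad
\big[P[e^{(b-t)\zb}],-\rho sB_1e^{sz+t\zb}\big]=-E^{-1}\rho s^2B_1e^{sz+b\zb}.
\end{equation}
Expanding in $s,t,b$ gives every monomial in $E^{-1}\mathbb{C}[z,\zb,\rho]$. The mode $P[1]$ acts on functions as $E^{-1}\partial_z$, which maps $E^{-n}\mathbb{C}[z,\zb,\rho]$ onto $E^{-n-1}\mathbb{C}[z,\zb,\rho]$. So commutators of one leading and $n\geq1$ subleading modes span exactly the multiplication operators $Q^{n+1}E^{-n}\mathbb{C}[z,\zb,\rho]$. These and the leading modes form an abelian ideal. The two soft photon theorems together generate the semidirect sum of $\cL$ with this ideal.

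\appendix

\section{Commutators}

From \eqref{orbital} and the Lorentz algebra,
\begin{equation}
L_1(z)=z^2,\qquad L_1(\zb)=-\rho,\qquad L_1(E^{-n}\rho^j)=(n+2j)\,z\,E^{-n}\rho^j,
\end{equation}
and
\begin{equation}\label{L1}
\begin{aligned}
{}[L_1,N]&=-2zN-2D,&\qquad[L_1,D]&=-K,&\qquad[L_1,K]&=2zK,\\
[L_1,\bar N]&=0,&[L_1,\bar D]&=\rho\bar N,&[L_1,\bar K]&=2\rho\bar D .
\end{aligned}
\end{equation}
Also $L_0(E^{-n}\rho^j)=(\frac n2+j)E^{-n}\rho^j$, $[L_0,N]=-N$ and $[L_0,K]=K$, while the other four frame elements commute with $L_0$. These relations give \eqref{raise}. They also show that $\ad L_1$ preserves divisibility by $\rho$ of the coefficients of $N$ and $\bar N$, which is the invariance of $\cS_2'$.

For \eqref{same} and \eqref{opp} we use $[fX,W]=f[X,W]-W(f)X$, together with
\begin{equation}
[N,W]=sW,\qquad[\bar N,W]=tW,\qquad B_1-\rho st\,B_2=B_0 .
\end{equation}
The last identity holds term by term in the series \eqref{modes}. By \eqref{frame},
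\begin{equation}
\big[W,E^{-1}e^{-t\zb}\big]=E^{-2}e^{sz}\rho t\,(B_1+B_0),\qquad
\big[W,E^{-1}e^{-sz}\big]=E^{-2}e^{t\zb}\rho t\,(B_1-\rho stB_2).
\end{equation}
With the first of these, the coefficient of $E^{-2}e^{sz}N$ in \eqref{same} is $\rho t\,(\rho stB_2-B_1-B_0)=-2\rho tB_0$. With the second, the coefficient of $E^{-2}e^{t\zb}\bar N$ in \eqref{opp} is $-\rho tB_0$. All other terms come directly from $f[X,W]$.

\section{Two Photons in Scalar QED}

For a scalar leg, the operator in \eqref{low} is $eQ\,V\cdot\partial_p$ with $V=q\,(\varepsilon\cdot p)/(p\cdot q)-\varepsilon$. For two photons, $V_1\cdot\partial_pV_2=-(V_1\cdot V_2)\,q_2/(p\cdot q_2)$, so
\begin{equation}\label{VV}
[V_1\cdot\partial_p,V_2\cdot\partial_p]=(V_1\cdot V_2)\Big(\frac{q_1}{p\cdot q_1}-\frac{q_2}{p\cdot q_2}\Big)\cdot\partial_p .
\end{equation}
We compare this with the amplitude for photon momenta $k_i=\omega_iq_i$. The two sequential emissions from one external leg and the seagull on that leg sum to
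\begin{equation}
e^2Q^2\left[\frac{\varepsilon_1\cdot p}{p\cdot k_1}\,\frac{\varepsilon_2\cdot p}{p\cdot k_2}-\frac{V_1\cdot V_2}{p\cdot k_1+p\cdot k_2+k_1\cdot k_2}\right]A(p+k_1+k_2).
\end{equation}
The first term, and every diagram in which the photons do not both attach to one external leg, is $(\omega_1\omega_2)^{-1}$ times an expression smooth at $\omega_1=\omega_2=0$. Only the second term can therefore depend on the order of limits. Taking $\omega_1\to0$ first, its coefficient of $\omega_1^0\omega_2^0$ is $-e^2Q^2(V_1\cdot V_2)\,q_2\cdot\partial_pA/(p\cdot q_2)$. Subtracting the opposite order gives $e^2Q^2$ times \eqref{VV} acting on $A$, in agreement with \eqref{nested}.

\end{document}
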